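\documentclass[11pt]{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{assumption}{Assumption}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\sY}{\mathsf Y}
\newcommand{\sZ}{\mathsf Z}
\newcommand{\tr}{\operatorname{tr}}

\title{Uniform amplitude equations for a Swift-Hohenberg equation\\ with arbitrary periodic coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We describe the onset of patterns in the one-dimensional Swift-Hohenberg equation for every bounded periodic forcing. A single two-component system with constant coefficients approximates the dynamics with error $\cO(\eps^2)$ for times $\cO(\eps^{-2})$. No spectral gap, non-degeneracy or non-resonance condition is needed, and the constants stay bounded across resonances and degenerate band edges. The approximation theorem of Kamphuis and Chirilus-Bruckner is the case in which this system is the Ginzburg-Landau equation. If the cubic coefficient is uniformly positive, every bounded solution obeys the approximation from time $\eps^{-2}$ on. We also parametrize all forcings at onset and show that they fall into four types.
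\end{abstract}

\tableofcontents

\section{Introduction}
This article concerns the equation
\begin{equation}\label{SH}
\partial_tu=\mathcal L_pu-\rho(x)u^3,\qquad \mathcal L_p=-(\partial_x^2+k_0^2)^2+p(x),
\end{equation}
where $u(x,t)\in\R$, $x\in\R$, $k_0>0$, and the real functions $p,\rho\in L^\infty$ have period $L=2\pi/k_f$. When $p=\eps^2r$ and $\rho=1$, small solutions are close to $\eps A(\eps x,\eps^2t)e^{ik_0x}+\mathrm{c.c.}$, with $A$ a solution of the Ginzburg-Landau (GL) equation \cite{KSM}.

\medskip
{\bf Main objective.} We seek an amplitude equation for \eqref{SH} that is valid whenever the zero state is close to onset, with an error bound that does not depend on the shape of the forcing.

\medskip
Amplitude equations for weak forcing were derived in \cite{Coullet,EK,SD,Mau}. Kamphuis and Chirilus-Bruckner \cite{KC} treated forcing of order one and obtained a GL approximation with error $\cO(\eps^2)$ for $t\le T_0/\eps^2$. They fix the forcing at onset and impose four conditions on its first Bloch band: the maximum is unique up to sign, it is parabolic, it is non-resonant, and the band is separated from the second one. Two resonant cases with a gap are covered by corollaries. They support these conditions numerically. They leave open the characterization of the admissible forcings, resonances without a gap, and attractivity.

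\medskip
{\bf Main novelty.} We remove all four conditions and keep the same error and time scale. The estimate is uniform on bounded sets of coefficients, so the forcing may depend on $\eps$ in any way. For uniformly positive $\rho$ we show that it applies to all bounded solutions. The proofs replace the expansion in Bloch bands by a factorization of the linear operator.

\subsection{Linear analysis}
Let $\lambda_1(\ell)$ be the largest eigenvalue of $\mathcal L_p$ on functions with $v(x+L)=e^{i\ell L}v(x)$. Put
\[
\mu=\max_\ell\lambda_1(\ell),\qquad p_*=p-\mu,\qquad H=-\mathcal L_{p_*}\ge0 .
\]
We call a forcing \emph{critical} if its $\mu$ vanishes, so $p_*$ is critical. To a real $L$-periodic $a\in W^{3,\infty}$ associate
\begin{equation}\label{miura}
b=k_0^2+\tfrac12(a^2-a'),\qquad Q=\partial_x^2+a\partial_x+b,\qquad p_a=k_0^4-b''+(ab)'-b^2 .
\end{equation}
Expanding the product gives $\mathcal L_{p_a}=-Q^*Q$. Let $\Phi$ be a real fundamental matrix of $Qv=0$, with columns $(v,v')^T$. Its monodromy $\Pi$ is defined by $\Phi(x+L)=\Phi(x)\Pi$.

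\begin{theorem}[\bf Classification of the onset]\label{thm:class}
The map $a\mapsto p_a$ is a bijection from the set of those $a$ for which $\Pi$ has spectral radius $1$ onto the set of critical forcings. The norm $\|a\|_{W^{3,\infty}}$ is bounded in terms of upper bounds for $k_0$ and $\|p_a\|_\infty$ alone. For each critical forcing, $\lambda_1$ has exactly one zero $\ell_0\in[0,k_f/2]$, and one of the following holds.
\begin{center}\upshape
\begin{tabular}{cllcc}\toprule
type & $\Pi$ is similar to & $\ell_0$ & multiplicity & $-\lambda_1$ near $\ell_0$\\\midrule
I & $\pm\operatorname{diag}(1,\theta)$, $0<\theta<1$ & $0$ or $k_f/2$ & $1$ & $\asymp(\ell-\ell_0)^2$\\
II & rotation by $\ell_0L$ & in $(0,k_f/2)$ & $1$ & $\asymp(\ell-\ell_0)^2$\\
III & $\pm I$ & $0$ or $k_f/2$ & $2$ & $\asymp(\ell-\ell_0)^2$\\
IV & $\pm\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ & $0$ or $k_f/2$ & $1$ & $\asymp(\ell-\ell_0)^4$\\\bottomrule
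\end{tabular}
\end{center}
All four types occur.
\end{theorem}

From now on $Q$ denotes this factor, so that $H=Q^*Q$.

\subsection{Main result}
The only hypothesis is a bound on the data.

\begin{assumption}[Bounded coefficients]\label{ass}
For some $K\ge1$ we have $k_0,k_f\in[1/K,K]$ and $\|p\|_\infty,\|\rho\|_\infty\le K$.
\end{assumption}

\begin{definition}[\bf Amplitude system]\label{def}
Put $\delta_0=1/(16K)$. If $\ell_0$ is at distance at most $\delta_0$ from one of $0,k_f/4,k_f/2$, let $\ell_c$ be that number. Otherwise let $\ell_c=\ell_0$. Let $\Theta$ be the rotation by $\ell_cL$. If $\Theta=\pm I$, take $\Phi(0)=I$. If not, choose $\Phi$ with $|\Phi(0)|=1$ so that $\Pi$ is the rotation by $\ell_0L$. With the principal logarithm and the spatial mean $\langle\cdot\rangle$, set
\begin{gather*}
B=L^{-1}\operatorname{Log}(\Theta^{-1}\Pi),\qquad P(x)=\Phi(x)e^{-xB},\qquad \phi=P^Te_1,\qquad w=P^{-1}e_2,\\
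M=\langle\phi\phi^T\rangle,\qquad G=\langle ww^T\rangle,\qquad V(Y)=\tfrac14\langle\rho\,(\phi\cdot Y)^4\rangle,
\end{gather*}
and $D=\partial_x-B$, $D^*=-\partial_x-B^T$. The amplitude system for $Y(x,t)\in\R^2$ is
\begin{equation}\label{AS}
\partial_tY=-\cH Y+\mu Y-M^{-1}\nabla V(Y),\qquad \cH=M^{-1}D^*G^{-1}D .
\end{equation}
\end{definition}

The matrices $M$ and $G$ are uniformly positive definite (Lemma~\ref{lem:coef}). Thus \eqref{AS} is a second-order parabolic system with constant coefficients.

\begin{theorem}[\bf Uniform approximation]\label{thm:main}
For all $K\ge1$ and $T_0,C_0>0$ there are $\eps_0,C>0$ with the following property. Let $0<\eps\le\eps_0$, let Assumption~\ref{ass} hold, and let $|\mu|\le K\eps^2$. Let $Y$ solve \eqref{AS} on $[0,T_0/\eps^2]$ with
\begin{equation}\label{hyp}
\sup_t\|Y(t)\|_\infty\le C_0\eps,\qquad \|\cH Y(0)\|_\infty\le C_0\eps^3 .
\end{equation}
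Then every solution of \eqref{SH} with $\|u(0)-\phi\cdot Y(0)\|_\infty\le C_0\eps^2$ exists on this interval, and
\begin{equation}\label{est}
\sup_{0\le t\le T_0/\eps^2}\|u(t)-\phi\cdot Y(t)\|_\infty\le C\eps^2 .
\end{equation}
\end{theorem}

\begin{theorem}[\bf Global attractivity]\label{thm:global}
Let Assumption~\ref{ass} hold with $\rho\ge1/K$, and let $u(0)\in L^\infty$ be arbitrary.
\begin{itemize}
\item[(a)] The solution is global, and $\|u(t)\|_\infty\le C(K)\big(\sqrt{\max(\mu,0)}+t^{-1/2}\big)$ for $t\ge1$.
\item[(b)] For each $T_0>0$ there are $\eps_0,C_0,C$, depending only on $K$ and $T_0$, such that the following holds if $\eps\le\eps_0$ and $|\mu|\le K\eps^2$. For every $t_0\ge\eps^{-2}$ there is a solution $Y$ of \eqref{AS} satisfying \eqref{hyp} and
\[
\sup_{0\le t\le T_0/\eps^2}\|u(t_0+t)-\phi\cdot Y(t)\|_\infty\le C\eps^2 .
\]
\end{itemize}
\end{theorem}

Let $e^{i\ell_0x}\psi_1(x)$ be a critical Bloch wave with $\int_0^L|\psi_1|^2=1$. If $\Theta\ne\pm I$, we can write $\phi\cdot Y=Ae^{i\ell_cx}\psi_1+\mathrm{c.c.}$, and \eqref{AS} becomes (Section~\ref{sec:der})
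\begin{equation}\label{GL}
\partial_tA=\mu A-\tfrac12\lambda_1''(\ell_0)\big(\partial_x-i(\ell_0-\ell_c)\big)^2A-3\Big(\int_0^L\rho|\psi_1|^4\Big)|A|^2A-\beta\bar A^3 .
\end{equation}
Here $\beta=\int_0^L\rho\,\bar\psi_1^4e^{-ik_fx}dx$ if $\ell_c=k_f/4$, and $\beta=0$ otherwise.

Now fix $p_*$ and let $p=p_*+\eps^2r$. In type II we have $\ell_c=\ell_0$ for large $K$, and \eqref{hyp} holds for $A=\eps A_1(\eps x,\eps^2t)$ with $A_1$ bounded and $A_1(\cdot,0)\in W^{2,\infty}$. For $\ell_0\ne k_f/4$ this is \cite[Theorem 1.1]{KC} in the supremum norm, without the gap condition. (The diffusion coefficient is printed there with the opposite sign.) In type III we have $B=0$, and the same scaling removes $\eps$ from \eqref{AS}. The other two types reduce to scalar equations.

\begin{corollary}[\bf Allen-Cahn and fourth-order approximations]\label{cor}
Fix $\rho$, $r$ and a critical $p_*$ of type I ($n=1$) or IV ($n=2$). Let $v_0$ be its real critical Bloch wave with $\int_0^Lv_0^2=1$, and let $d=\lim_{\ell\to\ell_0}|\lambda_1(\ell)|/(\ell-\ell_0)^{2n}$ for this forcing. Let $A$ be a real solution of
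\[
\partial_TA=rA-d(-\partial_X^2)^nA-\Big(\int_0^L\rho v_0^4\Big)A^3,\qquad 0\le T\le T_0,
\]
with bounded $X$-derivatives of orders $0,\dots,4n$. For small $\eps$, the solution of \eqref{SH} with $p=p_*+\eps^2r$ and $u(x,0)=\eps A(\eps^{1/n}x,0)v_0(x)$ satisfies
\[
|u(x,t)-\eps A(\eps^{1/n}x,\eps^2t)v_0(x)|\le C\eps^{1+1/n},\qquad x\in\R,\quad 0\le t\le T_0/\eps^2 .
\]
\end{corollary}

Type I includes both resonant cases of \cite{KC}. At $\ell_0=k_f/2$ the critical wave is real, so a real equation takes the place of the complex one in \cite[Corollary 1.3]{KC}.

\begin{remark}[\bf Forcing that depends on $\eps$]
Theorem~\ref{thm:main} applies to $p=p_*+\eps^2\tilde p(x)$ with $\tilde p$ bounded and $L$-periodic, a case raised in \cite[Remark 1.3]{KC}. It also applies to $p=\eps\gamma\cos k_fx+\eps^2r$ with $k_f\ne2k_0$, which includes the gapless resonance $k_f=k_0$ of \cite[Section 4.1]{KC}. Indeed, $a=\eps\alpha\sin k_fx$ gives $p_a=\frac12a'''+2k_0^2a'+\cO(\eps^2)$, which equals $p+\cO(\eps^2)$ for a suitable $\alpha$. Hence $\mu\le C\eps^2$, while the test function $e^{ik_0x}$ gives $\mu\ge\langle p\rangle=\eps^2r$.
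\end{remark}

\subsection{Cosine forcing}
The numerical observations in \cite[Section 2.1.2]{KC} suggest that $\ell_0=k_f/2$ for all sufficiently strong cosine forcing. This behaviour does not persist.

\begin{proposition}[\bf Strong forcing]\label{prop:cos}
Fix $k_0,k_f$ and let $p=\mathrm{const}+\gamma\cos k_fx$. Each value in $[0,k_f/2]$ is taken by $\ell_0$ for arbitrarily large $\gamma$. The onset is of type III or IV for an unbounded set of $\gamma$.
\end{proposition}

\subsection{Plan of the paper}
Section~\ref{sec:2} contains the linear theory and the residual of the approximation. Section~\ref{sec:3} proves the semigroup bounds, the error estimate and attractivity. Sections~\ref{sec:rel} and~\ref{sec:out} discuss the literature and open problems.

\subsection{Notation}
Constants $c,C>0$ depend only on $K$, and on $T_0,C_0$ where these occur. In Corollary~\ref{cor} they may depend on all fixed data. The dot product is bilinear, $|\cdot|$ is the Euclidean or operator norm, and a prime on a function of $x$ is $\partial_x$. Solutions are bounded mild solutions.

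\section{Derivation of the amplitude system}\label{sec:2}
{\bf Plan of the section.} We construct $Q$, use it to write $H$ as a first-order system, and then average the coefficients of that system.

\subsection{Linear analysis via factorization}
The substitution $v=e^{-\frac12\int a}y$ turns $Qv=0$ into Hill's equation
\begin{equation}\label{hill}
y''+qy=0,\qquad q=b-\tfrac12a'-\tfrac14a^2=k_0^2+\tfrac14a^2-a' .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:class}]
\emph{Existence.} Let $p_*$ be critical and $0<s\le1$. The form
\[
h_x(u,v)=\int_x^\infty(u''+k_0^2u)(v''+k_0^2v)+(s-p_*)uv
\]
is coercive on $W_0^{2,2}(x,\infty)$. So for each $\xi\in\R^2$ exactly one solution $u\in W^{2,2}(x,\infty)$ of $(H+s)u=0$ has $(u,u')(x)=\xi$, and it minimizes $h_x(u,u)$ for these data. A competitor supported in $[x,x+1]$ gives $h_x(u,u)\le C|\xi|^2$. Extend $u$ to $W^{2,2}(\R)$ by a cubic on $[x-1,x]$ and zero further left. Then $H\ge0$ gives $h_x(u,u)\ge-C|\xi|^2$. Here $C$ depends only on upper bounds for $k_0$ and $\|p_*\|_\infty$.

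The solutions that are $W^{2,2}$ near $+\infty$ therefore form a two-dimensional space with nowhere vanishing Wronskian. It is invariant under translation by $L$. Hence it is the kernel of some $Q_s=\partial_x^2+a\partial_x+b$ with periodic $a,b\in W^{2,\infty}$ and Floquet multipliers in the open unit disc. For $u,v$ in this kernel, integration by parts gives
\begin{align*}
h_x(u,v)&=(u''+k_0^2u)'v-(u''+k_0^2u)v'\\
&=(ab-b')uv+(a^2-a'+k_0^2-b)u'v+(b-k_0^2)uv'+au'v',
\end{align*}
evaluated at $x$. Thus $a,b,a',b'$ are bounded by $C$, and symmetry of $h_x$ gives the formula for $b$ in \eqref{miura}. In particular $a\in W^{3,\infty}$. The difference $Q_s^*Q_s-(H+s)$ is multiplication by $p_*-s-p_a$ and annihilates the kernel, so $p_a=p_*-s$. This bounds $b''$, and then $a'''$. By the Arzel\`a-Ascoli theorem we can let $s\to0$ along a sequence. We obtain $H=Q^*Q$ with multipliers in the closed unit disc.

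\emph{Types.} Let $Q_\ell$ be $Q$ on functions with $v(x+L)=e^{i\ell L}v(x)$. For these functions $\int_0^L\bar vHv=\int_0^L|Qv|^2$. So $\lambda_1(\ell)=0$ exactly when $e^{i\ell L}$ is an eigenvalue of $\Pi$, and the geometric multiplicities agree. This shows that $\Pi$ has spectral radius $1$. It also shows that any $a$ with this property gives a critical $p_a$. Since $\Pi$ is real and $\det\Pi=e^{-L\langle a\rangle}>0$, the table lists all possibilities, and $\ell_0$ is unique.

For other $\ell$ we have $-\lambda_1(\ell)=\|Q_\ell^{-1}\|^{-2}$, and variation of constants gives
\begin{equation}\label{Qinv}
Q_\ell^{-1}f(x)=e_1^T\Phi(x)\Big[(e^{i\ell L}-\Pi)^{-1}\Pi\int_0^L\Phi^{-1}e_2f+\int_0^x\Phi^{-1}e_2f\Big].
\end{equation}
The entries of $e_1^T\Phi$ are linearly independent, and so are those of $\Phi^{-1}e_2$. Hence $\|Q_\ell^{-1}\|\asymp|(e^{i\ell L}-\Pi)^{-1}|$ near $\ell_0$. This gives the last column of the table. In particular, $H$ determines the type.

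\emph{Uniqueness.} It suffices to recover $\ker Q$ from $H$. The multipliers of $Hv=0$ are those of $Q$ and their reciprocals. In types II and III, $\ker Q$ is spanned by the critical Bloch waves. In type I it is spanned by the Bloch wave and the decaying Floquet solution. In type IV the monodromy of $Hv=0$ is a single Jordan block, and $\ker Q$ is its only invariant plane.

\emph{Examples.} The choice $a=0$ gives type III if $k_0L\in\pi\Z$ and type II otherwise. Next let $a=\alpha+\delta\sin k_fx$ with $\delta>0$ small. For $\alpha=0$ we have $q=k_0^2-\delta k_f\cos k_fx+\cO(\delta^2)$, so \eqref{hill} has an open instability interval of values $k_0^2$ near $k_f^2/4$ \cite{Eastham}. Its endpoints give type IV. Inside it, the spectral radius of $\Pi$ exceeds $1$ at $\alpha=0$ and is close to $e^{-L/2}$ at $\alpha=1$. An intermediate $\alpha$ gives type I.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:cos}]
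Take $p=\gamma\cos k_fx$. Then $0\le\mu\le\gamma$, so $|p_*|\le2\gamma$, and $p_*\le-\gamma/2$ on $J=\{\cos k_fx\le-\frac12\}$. We claim that, for some $n$ and all $\gamma\ge n$, every real solution of \eqref{hill} has a zero in each interval of length $n\gamma^{-1/4}$ contained in $J$.

Otherwise take a counterexample for each $n$ and magnify its interval by $\gamma^{1/4}$ about the midpoint. This divides $k_0$ and $a$ by $\gamma^{1/4}$, and $p_*$ by $\gamma$. The bound in Theorem~\ref{thm:class} does not involve the period, so a subsequence of the rescaled $a$ converges in $C^2_{\rm loc}$, to $\tilde a$ say. A solution without zeros implies $\int q\chi^2\le\int\chi'^2$ for test functions $\chi$ in the interval. In the limit,
\[
\int\tfrac14\tilde a^2\chi^2+2\tilde a\chi\chi'\le\int\chi'^2,\qquad\text{hence}\qquad\int\tilde a^2\chi^2\le72\int\chi'^2
\]
for all $\chi\in C_c^\infty(\R)$. Dilating $\chi$ gives $\tilde a=0$. By \eqref{miura}, the rescaled $p_*$ tend to zero as distributions. This contradicts $p_*/\gamma\le-\frac12$ on $J$.

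So the rotation number $\vartheta$ of \eqref{hill}, which is $\pi$ times the density of zeros, tends to infinity with $\gamma$. By uniqueness and compactness, $a\in C^2$ depends continuously on $\gamma$. Therefore $\vartheta$ does too. The multipliers of Hill's equation have arguments $\pm\vartheta L$, so $\ell_0=\operatorname{dist}(\vartheta,k_f\Z)$. This proves the first statement. Types I and II are disjoint open conditions on $\gamma$, and neither holds on a whole half-line. Hence together they cannot cover one.
\end{proof}

\subsection{Derivation in Floquet variables}\label{sec:der}
By construction $P(x+L)=P(x)\Theta$. The eigenvalues of $B$ have nonpositive real parts and imaginary parts in $[-\delta_0,\delta_0]$.

\begin{lemma}[\bf Uniform coefficients]\label{lem:coef}
We have $|B|+|P|+|P^{-1}|\le C$ and $cI\le M,G\le CI$.
\end{lemma}
\begin{proof}
If $\Theta\ne\pm I$, the eigenvalues of $\Pi$ are at least $c$ apart, so $|\Phi(0)^{-1}|\le C$. In all cases $\Theta^{-1}\Pi$ is bounded, with spectrum in a fixed compact subset of the open right half-plane. This bounds $B$, and then $P^{\pm1}$. Since $w=(-\phi_2,\phi_1)^T/\det P$, it remains to show $M\ge cI$.

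If $\Theta\ne\pm I$, then $\Theta^TM\Theta=M$ forces $M=\frac12\langle|\phi|^2\rangle I\ge cI$. Let $\Theta=\pm I$ and suppose that $M$ is singular. Then $\phi$ is a constant vector times a function $\varphi$ without zeros. The solutions of $Qv=0$ are $\phi\cdot e^{xB}\xi$, so
\[
\varphi^{-1}Q\varphi=\partial_x^2-(\tr B)\partial_x+\det B .
\]
Conjugation does not change the Hill potential. Hence $q=\det B-\frac14(\tr B)^2\le\delta_0^2<k_0^2$, whereas \eqref{hill} gives $\langle q\rangle\ge k_0^2$. So $M>0$. Finally, the triples $(k_0,k_f,a)$ with $\|a\|_{W^{3,\infty}}\le C$, spectral radius $1$ and $\Theta=\pm I$ form a compact set when $a$ carries the $C^2_{\rm loc}$ topology, and $M$ is continuous on it.
\end{proof}

For a function $v$, with $f=Qv$, define
\[
\sY v=P^{-1}(v,v')^T,\qquad \sZ v=P^T(af-f',f)^T .
\]
From $P'=\left(\begin{smallmatrix}0&1\\-b&-a\end{smallmatrix}\right)P-PB$ we obtain the exact identities
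\begin{equation}\label{sys}
v=\phi\cdot\sY v,\qquad D\sY v=w\,Qv,\qquad Qv=w\cdot\sZ v,\qquad D^*\sZ v=\phi\,Hv .
\end{equation}
With $Y=\sY u$ and $Z=\sZ u$, equation \eqref{SH} thus reads
\[
DY=ww^TZ,\qquad \phi\phi^T(\partial_t-\mu)Y+D^*Z+\rho(\phi\cdot Y)^3\phi=0 .
\]
Replacing the coefficients by their means gives \eqref{AS}. The choice of $\ell_c$ ensures that no small divisor appears in this averaging.

\begin{lemma}[\bf Correctors]\label{lem:cor}
There are symmetric matrices $\Gamma(x),N(x)$ and a quartic form $W(x,Y)$ in $Y$, with coefficients bounded by $C$ in $W^{1,\infty}$, such that
\begin{gather*}
\Gamma'-B\Gamma-\Gamma B^T=ww^T-G,\qquad N'+B^TN+NB=\phi\phi^T-M,\\
\partial_xW+BY\cdot\nabla_YW=\tfrac14\rho(\phi\cdot Y)^4-V(Y).
\end{gather*}
\end{lemma}
\begin{proof}
Each equation has the form $\partial_xU+\tilde BY\cdot\nabla_YU=F-\langle F\rangle$. Here $\tilde B\in\{B,-B^T\}$, and $F$ is a form of degree $2$ or $4$ with bounded coefficients and $F(x+L,Y)=F(x,\Theta Y)$. We solve it for each nonzero frequency $\omega$ of $F$.

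If $\Theta=\pm I$, then $\omega\in k_f\Z$. The operator $\tilde BY\cdot\nabla_Y$ on forms is bounded, and its eigenvalues have imaginary parts of modulus at most $4\delta_0\le k_f/4$. By Cramer's rule, $|(i\omega+\tilde BY\cdot\nabla_Y)^{-1}|\le C/|\omega|$.

Otherwise $\tilde B=B$ acts on $A=Y_1+iY_2$ as $i(\ell_0-\ell_c)$. The coefficient of $A^j\bar A^k$ has frequencies $\omega\in(j-k)\ell_c+k_f\Z$, where $j-k\in\{0,\pm2,\pm4\}$. The divisor is $i\omega+i(j-k)(\ell_0-\ell_c)$. If $\ell_c=k_f/4$, then $|\omega|\ge k_f/2$ and the divisor has modulus at least $|\omega|/2$. In the remaining case the divisor is $i\omega$, and $|\omega|\ge2\delta_0$.

In all cases the Fourier series of $U$ has absolute sum at most $C$, by Parseval and Cauchy-Schwarz. The equation then bounds $\partial_xU$.
\end{proof}

We compute the residual for approximate solutions of \eqref{AS}, so as to cover Corollary~\ref{cor} as well. Let $\eps^2\le\delta\le\eps^{3/2}$ and $|\mu|\le K\eps^2$. Call $(Y,Z)$ a \emph{$\delta$-solution} if, uniformly in $x$ and $0<t\le T_0/\eps^2$,
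\begin{equation}\label{sizes}
|Y|\le C\eps,\qquad|Z|\le C\eps^2,\qquad|Y_t|\le C\eps^3,\qquad|Z_t|+|DY_t|\le C\eps^3t^{-1/2},
\end{equation}
and
\[
\Delta_1:=DY-GZ=\cO(\eps\delta),\qquad \Delta_2:=M(Y_t-\mu Y)+D^*Z+\nabla V(Y)=\cO(\eps^2\delta).
\]

\begin{lemma}[\bf Residual]\label{lem:res}
For a $\delta$-solution put $\hat u=\phi\cdot(Y+\Gamma Z)$. For all $v\in W^{4,1}(\R)$,
\[
\int(\hat u_t-\mu\hat u+\rho\hat u^3)v+\hat u\,Hv=\int E_0v+E_1\cdot\sZ v+E_2\cdot\sY v,
\]
where $|E_1|\le C\eps\delta$ and $|E_0|+|E_2|\le C\eps\delta\,t^{-1/2}$.
\end{lemma}
\begin{proof}
Note that $DY=\cO(\eps^2)$, $D^*Z=\cO(\eps^3)$ and $\eps\le Ct^{-1/2}$. Put
\[
\hat Y=Y+\Gamma Z,\qquad \hat Z=Z+N(Y_t-\mu Y)+\nabla_YW(x,Y)=Z+\cO(\eps^3).
\]
Lemma~\ref{lem:cor}, with its last equation differentiated in $Y$, gives
\[
D\hat Y=ww^T\hat Z+E_1,\qquad D^*\hat Z=-\phi\big[\phi\cdot(Y_t-\mu Y)+\rho(\phi\cdot Y)^3\big]+E_2,
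\]
where
\[
E_1=\Delta_1-\Gamma D^*Z-ww^T(\hat Z-Z),\qquad E_2=\Delta_2-ND(Y_t-\mu Y)-(\nabla_Y^2W)DY .
\]
By \eqref{sys} and two integrations by parts,
\[
\int\hat u\,Hv=\int D\hat Y\cdot\sZ v=\int\hat Z\cdot D\sY v+E_1\cdot\sZ v=\int D^*\hat Z\cdot\sY v+E_1\cdot\sZ v .
\]
The identity follows with $E_0=\phi\cdot\Gamma(Z_t-\mu Z)+\rho(\hat u^3-(\phi\cdot Y)^3)$. The bounds follow from \eqref{sizes}.
\end{proof}

\subsubsection*{The coefficients in normal form}
Replacing $\Phi$ by $\Phi S$ with constant $S$ amounts to the substitution $Y\mapsto S^{-1}Y$ in \eqref{AS}. In types I and IV we may thus assume $\phi_1=v_0$ and
\begin{equation}\label{NF}
B=\begin{pmatrix}0&0\\0&-\alpha\end{pmatrix},\ \alpha>0\quad(n=1),\qquad B=\begin{pmatrix}0&1\\0&0\end{pmatrix}\quad(n=2).
\end{equation}
The leading pole of \eqref{Qinv} is then $f\mapsto(i(\ell-\ell_0))^{-n}\phi_1L^{-1}\int_0^Lw_nf$. Its norm is $(M_{11}G_{nn})^{1/2}|\ell-\ell_0|^{-n}$, so $d=1/(M_{11}G_{nn})$.

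If $\Theta\ne\pm I$, then $M$ and $G$ are multiples of $I$. The same computation, with a unit eigenvector of $\Pi$, gives $-\frac12\lambda_1''(\ell_0)=1/(M_{11}G_{11})$. With $A=Y_1+iY_2$ we have $\phi\cdot Y=A\varphi+\mathrm{c.c.}$, and we can normalize $\Phi$ so that $\varphi=e^{i\ell_cx}\psi_1$. Then $M_{11}=2/L$, and $\nabla V$ corresponds to
\[
2\partial_{\bar A}V=6\langle\rho|\varphi|^4\rangle|A|^2A+2\langle\rho\bar\varphi^4\rangle\bar A^3 .
\]
This proves \eqref{GL}.

\section{Justification of the amplitude system}\label{sec:3}

\subsection{Semigroup estimates}
We need $L^\infty$ bounds for $e^{-tH}$ that use no information about the bands. They come from a periodic version of an inequality of Boyd and Doyle \cite{BD}. Write $I_j=[jL,(j+1)L)$.

\begin{lemma}[\bf Summable blocks]\label{lem:hankel}
Let $\mathcal T$ be a bounded operator on scalar or vector-valued $L^2(\R)$ that commutes with translation by $L$. Suppose that $1_{\R_\pm}\mathcal T1_{\R_\mp}$ have rank at most $4$. Then
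\[
\|\mathcal T\|_*:=\sum_{j\in\Z}\|1_{I_j}\mathcal T1_{I_0}\|\le17\|\mathcal T\| .
\]
\end{lemma}
\begin{proof}
Let $f_m,g_m$, $m\le4$, be the unit left and right singular vectors of $1_{\R_+}\mathcal T1_{\R_-}$. For $j\ge1$ put $i=\lfloor j/2\rfloor$ and $k=\lceil j/2\rceil$. Then
\[
\|1_{I_j}\mathcal T1_{I_0}\|=\|1_{I_i}\mathcal T1_{I_{-k}}\|\le\|\mathcal T\|\sum_m\|f_m\|_{L^2(I_i)}\|g_m\|_{L^2(I_{-k})} .
\]
Each $i$ and each $k$ occurs at most twice. By Cauchy-Schwarz the sum over $j\ge1$ is at most $8\|\mathcal T\|$. The same holds for $j\le-1$.
\end{proof}

\begin{lemma}[\bf Semigroup estimates]\label{lem:sg}
For all $t>0$, as operators on $L^1$ and on $L^\infty$,
\begin{gather*}
\|e^{-tH}\|+t\|He^{-tH}\|\le C,\\
\|\sY e^{-tH}\|\le C(1+t^{-1/4}),\qquad\|\sZ e^{-tH}\|\le C(t^{-1/2}+t^{-3/4}).
\end{gather*}
For all $t,\nu>0$, as operators on $L^\infty$,
\[
\|e^{-t\cH}\|+t^{1/2}\|De^{-t\cH}\|+\nu\|D(\nu^2+\cH)^{-1}\|+\|(1+\cH)^{-1}M^{-1}D^*\|\le C .
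\]
\end{lemma}
\begin{proof}
The operator $H$ is a bounded perturbation of $(\partial_x^2+k_0^2)^2$. So for $t\le3$ the bounds for $H$ follow from analyticity and the standard kernel estimate
\begin{equation}\label{kernel}
|\partial_x^je^{-tH}(x,y)|\le Ct^{-(j+1)/4}e^{-|x-y|/t^{1/4}},\qquad 0\le j\le3 .
\end{equation}

For $|\arg\lambda|\le3\pi/4$, the spectral theorem gives the $L^2$ bounds
\[
|\lambda|\,\|(\lambda+H)^{-1}\|+|\lambda|^{1/2}\|Q(\lambda+H)^{-1}\|\le C .
\]
If $g$ vanishes on a half-line, then $(\lambda+H)^{-1}g$ solves a homogeneous fourth-order equation there. Hence Lemma~\ref{lem:hankel} applies, and the same bounds hold for $\|\cdot\|_*$. Integrating over the boundary of $\{|\arg\lambda|\le3\pi/4,\ |\lambda|\ge1/t\}$ gives
\[
\|e^{-tH}\|_*+t^{1/2}\|Qe^{-tH}\|_*+t\|He^{-tH}\|_*\le C .
\]
The norm $\|\cdot\|_*$ dominates the operator norms on $\ell^1(L^2(I_j))$ and $\ell^\infty(L^2(I_j))$. By \eqref{kernel}, $e^{-H}$ maps $L^1$ and $L^\infty$ into these respective spaces and back. On intervals $I$ of length comparable to $1$, interior estimates for $Q$ and $Q^*$ give
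\begin{equation}\label{local}
\begin{aligned}
\sup_I|\sY v|&\le C\big(\|v\|_{L^2(I)}+\|Qv\|_{L^2(I)}\big),\\
\sup_I|\sZ v|&\le C\big(\|Qv\|_{L^2(I)}+\|Hv\|_{L^2(I)}\big).
\end{aligned}
\end{equation}
Together these prove the bounds for $t\ge3$.

The operator $\cH$ is self-adjoint for the inner product weighted by $M$, with quadratic form comparable to $\|DY\|_2^2$. So the last four bounds hold in $L^2$, and the same argument, with duality for the fourth, gives them for $\|\cdot\|_*$. The coefficients are constant, so the period in Lemma~\ref{lem:hankel} is now arbitrary. Each of the four normalized operators therefore satisfies $\|\mathcal Tg\|_{L^2(I)}\le C|I|^{1/2}\|g\|_\infty$ on every interval $I$. Let $I$ shrink to a point.
\end{proof}

\subsection{Error estimates}
\begin{lemma}[\bf Estimate of the error]\label{lem:err}
Let $(Y,Z)$ be a $\delta$-solution and $\|u(0)-\phi\cdot Y(0)\|_\infty\le C\delta$. For small $\eps$, the solution $u$ exists on $[0,T_0/\eps^2]$ and $\|u(t)-\phi\cdot Y(t)\|_\infty\le C\delta$ there.
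\end{lemma}
\begin{proof}
Put $S=u-\hat u$, and note that $\hat u-\phi\cdot Y=\cO(\eps^2)$. Test the equation for $S$ at time $s$ with $v=e^{-(t-s)H}g$, where $g\in C_c^\infty$ and $\|g\|_1=1$. As long as $\|S\|_\infty\le\eps$, Lemma~\ref{lem:res} and the $L^1$ bounds of Lemma~\ref{lem:sg} give
\begin{align*}
\|S(t)\|_\infty\le{}&C\delta+C\eps^2\int_0^t\|S(s)\|_\infty\,ds\\
&+C\eps\delta\int_0^t\Big[s^{-1/2}\big(1+(t-s)^{-1/4}\big)+(t-s)^{-1/2}+(t-s)^{-3/4}\Big]ds .
\end{align*}
The last integral is at most $C(t^{1/2}+t^{1/4})\le C/\eps$. Gronwall's inequality yields $\|S(t)\|_\infty\le C\delta$. This is below $\eps/2$ for small $\eps$, so the estimate continues to $T_0/\eps^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $Z=G^{-1}DY$, so that $\Delta_1=\Delta_2=0$. The function $U=Y_t$ is a mild solution of
\[
U_t=-\cH U+\big(\mu-M^{-1}\nabla^2V(Y)\big)U,\qquad\|U(0)\|_\infty\le C\eps^3,
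\]
and the bracket is $\cO(\eps^2)$. Lemma~\ref{lem:sg} and Gronwall's inequality give $\|Y_t\|_\infty\le C\eps^3$, and then
\[
\|DY_t\|_\infty\le C\eps^3(t^{-1/2}+\eps^2t^{1/2})\le C\eps^3t^{-1/2}.
\]
By \eqref{AS}, $(\eps^2+\cH)Y=\cO(\eps^3)$. The resolvent bound with $\nu=\eps$ gives $DY=\cO(\eps^2)$. Thus $(Y,Z)$ is an $\eps^2$-solution, and Lemma~\ref{lem:err} applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Use the normal form \eqref{NF}. Put $Y_1=\eps A(\eps^{1/n}x,\eps^2t)$ and
\[
\zeta=M_{12}(\partial_t-\mu)Y_1+\partial_2V(Y_1,0)=\cO(\eps^3).
\]
Complete the pair $(Y,Z)$ by
\begin{align*}
n=1:&\quad Z_1=Y_1'/G_{11},&Y_2&=G_{12}Z_1/\alpha,&Z_2&=-\zeta/\alpha,\\
n=2:&\quad Z_2=Y_1''/G_{22},&Y_2&=Y_1'-G_{12}Z_2,&Z_1&=\zeta-Z_2' .
\end{align*}
Let $\delta=\eps^{1+1/n}$. Then $Y_2=\cO(\delta)$ and \eqref{sizes} holds. The defect $\Delta_1$ is $(-G_{12}Z_2,\,Y_2'-G_{22}Z_2)$ for $n=1$ and $(-G_{11}Z_1,\,-G_{12}\zeta)$ for $n=2$. Both are $\cO(\eps\delta)$. Also
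\[
D^*Z=\big(G_{nn}^{-1}(-\partial_x^2)^nY_1,\,-\zeta\big)+\cO(\eps^2\delta).
\]
The equation for $A$, the identity $d=1/(M_{11}G_{nn})$ and the choice of $\zeta$ give $\Delta_2=\cO(\eps^2\delta)$. Apply Lemma~\ref{lem:err}.
\end{proof}

\subsection{Global attractivity}
A solution of size $\nu$ is modulated on the length $\nu^{-1}$ in types I to III and on the length $\nu^{-1/2}$ in type IV. To treat all cases at once, put $\Lambda(R)=\max_{0\le s\le R}|e^{sB}|$. For $0<\nu\le1$ define $R=R(\nu)$ by
\[
\nu R\,\Lambda(R)=1 .
\]
This length decreases with $\nu$ and is at least $c$.

\begin{lemma}[\bf Estimates on the modulation length]\label{lem:R}
Let $0<\nu\le1$, $R=R(\nu)$ and $x_0\in\R$. Then
\begin{equation}\label{sob}
|v(x_0)|^2\le\frac CR\int_{x_0-R}^{x_0}|v|^2+\nu^{-2}|Qv|^2 .
\end{equation}
There is $\kappa=\kappa(K)\in(0,1]$ such that, in the norm $\|\cdot\|_\eta$ of $L^2(\eta\,dx)$ with $\eta=e^{-\kappa|x-x_0|/R}$,
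\begin{equation}\label{wsg}
\|e^{-tH}g\|_\eta+t^{1/2}\|Qe^{-tH}g\|_\eta\le Ce^{2\nu^2t}\|g\|_\eta .
\end{equation}
\end{lemma}
\begin{proof}
Write $Y=\sY v$ and $Z=\sZ v$. For $0\le s\le R'$, integrating \eqref{sys} gives
\begin{equation}\label{shift}
\begin{aligned}
|Y(x+s)-e^{sB}Y(x)|&\le C\Lambda(R')\int_x^{x+s}|Qv|,\\
|Z(x-s)-e^{sB^T}Z(x)|&\le C\Lambda(R')\int_{x-s}^x|Hv| .
\end{aligned}
\end{equation}
We have $|\tr e^{sB}|\le2$ and $\det e^{sB}\le1$. So for $s\le R/2$ the Cayley-Hamilton theorem gives
\[
|Y(x_0)|\le2|Y(x_0-s)|+|Y(x_0-2s)|+C\Lambda(R)\int_{x_0-R}^{x_0}|Qv| .
\]
Average over $s$ and use $R\Lambda(R)=1/\nu$ and \eqref{local}. This proves \eqref{sob}.

We claim next that, for every $\sigma\ge\nu$ and with $C$ independent of $\kappa\le1$,
\begin{equation}\label{flux}
\frac1R\int\eta\,|\bar Y\cdot Z|\le C\big(\sigma^2\|v\|_\eta^2+\|Qv\|_\eta^2+\sigma^{-2}\|Hv\|_\eta^2\big).
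\end{equation}
For $\sigma\ge1$ this follows from $\|v\|_{W^{1,2}}\|v\|_{W^{3,2}}\le C\|v\|_2(\|v\|_2+\|Hv\|_2)$ on unit intervals.

For $\sigma<1$ put $R'=R(\sigma)\le R$ and $\Lambda=\Lambda(R')$. Choose $s\le R'$ such that $E=e^{sB}$ has norm $\Lambda$. Its adjugate $\tilde E=(\tr E)I-E$ has the same norm, and $\tr(E^TE)I=E^TE+\tilde E\tilde E^T$. Therefore
\[
\Lambda|\bar Y\cdot Z|\le|EY||Z|+|Y|\big(2|Z|+|E^TZ|\big).
\]
Translations by at most $R$ are uniformly bounded in $L^2(\eta\,dx)$. So \eqref{local} and \eqref{shift} give
\begin{align*}
\|Y\|_\eta+\|EY\|_\eta&\le C(\|v\|_\eta+\sigma^{-1}\|Qv\|_\eta),\\
\|Z\|_\eta+\|E^TZ\|_\eta&\le C(\|Qv\|_\eta+\sigma^{-1}\|Hv\|_\eta).
\end{align*}
Since $1/R\le\sigma\Lambda$, the claim follows.

Now let $(\lambda+H)v=g\in L^2$, with $|\arg\lambda|\le3\pi/4$ and $|\lambda|=\sigma^2\ge\nu^2$. By \eqref{sys}, $(\bar Y\cdot Z)'=|Qv|^2-\bar vHv$. Hence
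\[
\lambda\|v\|_\eta^2+\|Qv\|_\eta^2=\int\eta\bar vg-\int\eta'\,\bar Y\cdot Z .
\]
We have $|\eta'|\le\kappa\eta/R$ and $Hv=g-\lambda v$. For small $\kappa$, \eqref{flux} therefore yields $\sigma^2\|v\|_\eta+\sigma\|Qv\|_\eta\le C\|g\|_\eta$. Integration over the boundary of $\{|\arg\lambda|\le3\pi/4,\ |\lambda|\ge\nu^2+1/t\}$ gives \eqref{wsg} for $g\in L^2$, and by density for all $g$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:global}(a)]
\emph{Step 1: a bound of order one.} Put $y(t)=\int u^2\operatorname{sech}(x-x_0)\,dx$. Integration by parts, interpolation and Cauchy-Schwarz give $\dot y\le Cy-cy^2$. So $U(t)=\sup_{x_0}y(t)^{1/2}$ stays bounded, and $U^2\le C(1+1/t)$. For $0<t-t'\le1$, Duhamel's formula and \eqref{kernel} give
\[
\|u(t)\|_\infty\le C(t-t')^{-1/8}U(t')+C\int_{t'}^t(t-s)^{-1/4}U(s)^2\|u(s)\|_\infty\,ds .
\]
By the singular Gronwall inequality \cite[Section 7.1]{Henry}, $u$ is global and $\|u(t)\|_\infty\le C_*$ for $t\ge1$, where $C_*=C_*(K)\ge1$.

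\emph{Step 2: halving the amplitude.} We claim that there is $T_1=T_1(K)$ with the following property. If $m\le C_*$, $\mu\le m^2/T_1$ and $|u|\le m$ on $[0,t_1]$, where $t_1=T_1/m^2$, then $|u(x_0,t_1)|\le m/2$ for every $x_0$.

Let $\nu=m/C_*$ and $R=R(\nu)$. Put $F(v)=v\min(v^2,m^2)$ and $\mathcal F(v)=\int_0^vF$. The function $F$ has Lipschitz constant $3m^2$, and
\begin{equation}\label{F}
2\mathcal F\le vF\le4\mathcal F,\qquad vF(v)\ge\theta m^2v^2-\theta^2m^4\quad(0<\theta\le1).
\end{equation}
Let $L_1$ be the least multiple of $L$ above $C_1T_1R$, with $C_1\ge1$ to be chosen. Let $v$ be the $L_1$-periodic solution of $v_t=-Hv+\mu v-\rho F(v)$ with $v(0)=u(0)$ on $|x-x_0|<L_1/2$. On $[0,t_1]$, $u$ solves the same equation and $e^{\mu t}\le e$. For $S=u-v$, estimate \eqref{wsg} and Gronwall's inequality give
\[
\|S(t_1)\|_\eta+\nu^{-1}\|QS(t_1)\|_\eta\le Ce^{CT_1}\|S(0)\|_\eta\le CmR^{1/2}e^{CT_1-\kappa C_1T_1/4}.
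\]
Fix $C_1=C_1(K)$ so that the exponent is at most $-T_1$. Then \eqref{sob} gives $|S(x_0,t_1)|\le Cme^{-T_1}$.

We now estimate $v$, taking norms and integrals over one period $L_1$. Let $T_1\ge4K^2$ and $\theta=T_1^{-1/2}$. By \eqref{F},
\[
\frac d{dt}\|v\|_2^2\le-\frac{\theta m^2}K\|v\|_2^2+\frac{2\theta^2m^4L_1}K .
\]
Thus $\|v\|_2^2\le C\theta m^2L_1\le Cm^2RT_1^{1/2}$ on $[t_1/2,t_1]$. The energy $\mathcal E=\int\frac12|Qv|^2-\frac\mu2v^2+\rho\mathcal F(v)$ is nonincreasing, and $\frac d{dt}\|v\|_2^2\le-4\mathcal E$. Hence $2t_1\mathcal E(t_1)\le\|v(t_1/2)\|_2^2$. Since $\mu\le1/t_1$, at time $t_1$ we obtain
\[
\int|Qv|^2+vF(v)\le Cm^4RT_1^{-1/2}.
\]
Using \eqref{F} again, now with $\theta=T_1^{-1/4}$, gives $R^{-1}\int_{x_0-R}^{x_0}v^2\le Cm^2T_1^{-1/4}$. By \eqref{sob}, $|v(x_0,t_1)|\le CmT_1^{-1/8}$. A large $T_1$ proves the claim.

\emph{Step 3: iteration.} Put $m_j=2^{-j}C_*$ and apply the claim to time translates of $u$. As long as $m_{j-1}^2\ge T_1\mu$, we get $\|u(t)\|_\infty\le m_j$ for all $t\ge1+\sum_{i<j}T_1/m_i^2$. This time is at most $C/m_j^2$, which proves (a).
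\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:global}(b)]
By (a), $u=\cO(\eps)$ and $g:=\mu u-\rho u^3=\cO(\eps^3)$ for $t\ge\frac12\eps^{-2}$. Put $\tau=\frac14\eps^{-2}$. Duhamel's formula from $t_0-2\tau$ and Lemma~\ref{lem:sg} give
\[
\sY u(t_0)=\cO(\eps),\qquad\sZ u(t_0)=\cO(\eps^2),\qquad u(t_0)-u(t_0-s)=\cO(\eps^2s^{1/2})\quad(0\le s\le\tau).
\]
Consequently
\[
Hu(t_0)=He^{-\tau H}u(t_0-\tau)+(1-e^{-\tau H})g(t_0)+\int_0^\tau He^{-sH}\big(g(t_0-s)-g(t_0)\big)ds=\cO(\eps^3).
\]
At time $t_0$ define
\[
\tilde Y=\sY u-\Gamma\sZ u,\qquad E=(1+\cH)^{-1}M^{-1}D^*G^{-1}\Gamma\phi\,Hu=\cO(\eps^3),\qquad Y_0=\tilde Y-E .
\]
By \eqref{sys} and Lemma~\ref{lem:cor}, $D\tilde Y=G\sZ u+\Gamma\phi\,Hu$. Therefore $\cH Y_0=M^{-1}\phi\,Hu+E=\cO(\eps^3)$. Also $Y_0=\cO(\eps)$ and $u(t_0)-\phi\cdot Y_0=\cO(\eps^2)$. All constants so far depend only on $K$.

Let $Y$ solve \eqref{AS} with $Y(0)=Y_0$. For $x\le y\le x+1$ we have
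\[
\phi(y)\cdot Y(y)=\phi(y)\cdot e^{(y-x)B}Y(x)+\cO(\|DY\|_\infty).
\]
The first term on the right is the solution of $Qv=0$ with Cauchy data $P(x)Y(x)$ at $x$. Hence
\[
\|Y\|_\infty\le C(K)\big(\|\phi\cdot Y\|_\infty+\|DY\|_\infty\big).
\]
Take $C_0$ large. While $\|Y\|_\infty\le C_0\eps$ and $t\le T_0/\eps^2$, Theorem~\ref{thm:main} and its proof show that $u(t_0+t)-\phi\cdot Y(t)$ and $DY$ are $\cO(\eps^2)$. Then
\[
\|Y\|_\infty\le C(K)\eps+C(K,T_0,C_0)\eps^2\le\tfrac12C_0\eps
\]
if $C_0\ge4C(K)$ and $\eps$ is small. So $Y$ and the error estimate extend to $T_0/\eps^2$.
\end{proof}

\section{Related work}\label{sec:rel}
The closest work is \cite{KC}, which supplies the problem and the Bloch-wave form of the approximation. A corresponding result for dispersive waves in periodic media is \cite{BSTU}. The residual and Gronwall argument for cubic nonlinearities is due to Kirrmann, Schneider and Mielke \cite{KSM}. Belin and Schneider \cite{BS} have recently treated quasilinear pattern-forming systems. Terms such as $\bar A^3$ in \eqref{GL} are familiar from the formal theory of weak resonant forcing \cite{Coullet}.

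For constant coefficients, attractivity goes back to Eckhaus \cite{Eckhaus}, and the global description of the Swift-Hohenberg dynamics to Mielke and Schneider \cite{MS}. Triviality of the attractor at onset in dimensions one and two is shown in \cite{MRRZ}.

Factoring a nonnegative ordinary differential operator as $Q^*Q$ is a classical idea of Rellich and Heinz \cite{Heinz,Coppel}. Our existence proof follows the usual Riccati construction. Badanin and Korotyaev \cite{BK} describe the bands of general periodic fourth-order operators through a two-sheeted Lyapunov function. They show that band edges are periodic eigenvalues, antiperiodic eigenvalues or branch points, which parallels the distinction between $\ell_0\in\{0,k_f/2\}$ and interior $\ell_0$. Theorem~\ref{thm:class} adds the parametrization of the critical forcings and the uniform bound on the factor.

Factorized operators also underlie the homogenization theory of Birman and Suslina \cite{BiSu}. Boyd and Doyle \cite{BD} bounded the $\ell^1$ norm of an impulse response by twice the sum of its Hankel singular values, and Lemma~\ref{lem:hankel} adapts that idea. The use of exponential weights in \eqref{wsg} follows Combes and Thomas \cite{CT}.

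\section{Discussion and Outlook}\label{sec:out}
For \eqref{SH}, closeness to onset is the only spectral information needed to justify an amplitude equation. Proposition~\ref{prop:cos} shows that this matters even for cosine forcing, which passes infinitely often through onsets with a double or quartic band edge.

\subsection{Long and short periods}
Our constants depend on the interval $[1/K,K]$ containing $k_f$. The limits $k_f\to0$ and $k_f\to\infty$, taken jointly with $\eps\to0$, are not covered.

\subsection{Other media and systems}
The construction of $Q$ uses periodicity only to make $a$ and $b$ periodic, so it may be useful for non-periodic forcing. Lemmas~\ref{lem:cor} and~\ref{lem:hankel} would then need substitutes. Higher dimensions, quadratic nonlinearities and non-self-adjoint vegetation models also lie outside the present proofs.

\end{document}
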